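\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,parskip,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{algo}{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\CDF}{\mathrm{CDF}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\low}{\textup{\textsc{low}}}
\newcommand{\Direct}{\textup{\textsf{Direct-estimate}}}
\newcommand{\Chain}{\textup{\textsf{Chain-estimate}}}
\newcommand{\Search}{\textup{\textsf{Rough-search}}}
\newcommand{\Walk}{\textup{\textsf{Refine}}}

\title{Mass estimation with conditional samples,\\ tight in every parameter}
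\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adar, Fischer and Levi (2025) showed how to estimate the mass of a given element of a distribution over $N$ elements, within a factor of $1\pm\eps$, using $O(\log\log N)+\tilde O(1/(\eps^2c)+1/\eps^5)$ conditional samples. The guarantee covers every element outside the lightest $c$-fraction of the mass. Their lower bound of $\Omega(\log\log N)$ settles the dependence on $N$ alone.

We determine the complexity of this task in all of its parameters. For failure probability $\delta$ it is
\[ \log_2\log_2N+\Theta\!\left(\frac{\log(1/\delta)}{\eps^2c}\right), \]
up to an additive absolute constant. In particular, the coefficient of the doubly logarithmic term is exactly one.

We also show that the parameter $c$ is unnecessary when the element is itself drawn from the distribution. One algorithm estimates every element of the support, and its expected cost on a sampled element is $O(\log\log N+\log(1/\delta)/\eps^2)$. This bound is tight as well. The previous bound for a sampled element had a term of $\eps^{-4}\cdot\mathrm{polylog}(1/c,1/\eps)$.
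\end{abstract}

\section{Introduction}

A distribution tester usually sees independent samples from an unknown distribution $\mu$ over $\{1,\ldots,N\}$, and for most natural questions it needs $N^{\Omega(1)}$ of them. The \emph{conditional sampling model} of Chakraborty, Fischer, Goldhirsh and Matsliah \cite{CFGM16} and of Canonne, Ron and Servedio \cite{CRS15} lets the algorithm name a set and receive a sample conditioned on that set. Many questions become dramatically cheaper under such access.

A large part of this gain can be traced to one primitive: given an element $x$, approximate $\mu(x)$ multiplicatively. No fixed number of samples suffices for arbitrarily light elements, so the algorithm is allowed to give up on the lightest elements, up to a total mass of $c$. The papers that introduced the model solved versions of this task at a cost polylogarithmic in $N$. Adar, Fischer and Levi \cite{AFL25} reduced the dependence on $N$ to $O(\log\log N)$ and proved that this order is necessary. Their estimator pays roughly $\eps^{-5}+\eps^{-2}c^{-1}$ further samples for an arbitrary element, and roughly $\eps^{-4}$ for a sampled one. To our knowledge these are the best bounds known. In this work we replace both of them by optimal bounds.

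\subsection{Summary of our results}

Let $\eps$ be the accuracy and $\delta$ the failure probability. Throughout the paper we write
\[ L=\log_2\log_2N,\qquad \Lambda=\frac{\ln(1/\delta)}{\eps^2}. \]

\paragraph{Table of results} The bounds of \cite{AFL25} are for $\delta=1/3$ and hold in expectation. Our upper bound in the first row holds in every execution.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|c|c|c|}
\hline
Element & Upper bound of \cite{AFL25} & New upper bound & New lower bound\\
\hline
all $x$ & $O(L)+\tilde O\big(\frac1{\eps^2c}+\frac1{\eps^5}\big)$ & $L+O(\Lambda/c)$ & $L-15+\Omega(\Lambda/c)$\\
\hline
$x\sim\mu$ & $O(L)+\frac1{\eps^4}\,\mathrm{polylog}\big(\frac1c,\frac1\eps\big)$ & $O(L+\Lambda)$ & $\Omega(L+\Lambda)$\\
\hline
\end{tabular}
\end{center}

\paragraph{An arbitrary element} The cost of locating the scale of $\mu(x)$ and the cost of measuring it simply add up.

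\begin{theorem}[Informal statement of Theorems \ref{th:main} and \ref{th:lower}]
Let $N\ge2$, $\eps\le\frac1{10}$, $\delta\le\frac13$ and $c\le\frac1{16}$. Let $Q$ be the least number of conditional samples that suffices to estimate $\mu(x)$ within a factor of $1\pm\eps$, with probability $1-\delta$, for every $x$ outside the lightest $c$-fraction of the mass. Then
\[ L-15+\frac{\Lambda}{6400\,c}\;\le\;Q\;\le\;L+O\!\left(\frac\Lambda c\right). \]
Hence $Q=L+\Theta(\Lambda/c)$ once $\Lambda/c$ exceeds an absolute constant. In the entire range $Q=\Theta(L+\Lambda/c)$, and this order is optimal for the expected number of samples too.
\end{theorem}

\paragraph{A sampled element} Applications mostly ask for the masses of elements that were drawn from $\mu$. Averaging the instance-wise cost of our first estimator over such elements would still leave a factor of $\log(1/c)$. A second estimator removes this factor, and does not give up on any element.

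\begin{theorem}[Informal statement of Lemma \ref{lem:chain} and Theorem \ref{th:lower}]
There is an algorithm that, for every $x$ with $\mu(x)>0$, estimates $\mu(x)$ within a factor of $1\pm\eps$ with probability $1-\delta$. For $x\sim\mu$ its expected sample complexity is $O(L+\Lambda)$. Conversely, $\Omega(L+\Lambda)$ samples are necessary, even if the algorithm may give up on a $\frac1{16}$-fraction of the mass.
\end{theorem}

A single algorithm attains both rows of the table (Theorem \ref{th:main}). Its cost on a sampled element is at most $L+O(\Lambda\log(2+L/\Lambda))$, and every algorithm needs at least $(1-\delta)L-15$. In this row we determine the order of magnitude but not the second-order term.

\subsection{Related work}

The estimators of \cite{CFGM16,CRS15} write $\mu(x)$ as a product of conditional probabilities along a chain of shrinking sets. This approach also works in restricted conditional models. It was refined by Kumar, Meel and Pote \cite{KMP25}, and then by Adar \cite{Ada25}, who showed that $\Theta(\log^2N/\eps^2)$ is the right cost for prefix conditions. Our second estimator is a product too, but its chain is chosen adaptively and has constant expected length.

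Comparing $x$ with a random subset of the domain, whose density is found by binary search, is an idea of Falahatgar, Jafarpour, Orlitsky, Pichapati and Suresh \cite{FJOPS15}. It is also the basis of \cite{AFL25}. Both works use pairwise comparisons to discard the heavy elements of the random set. We avoid this step through an exact identity (Lemma \ref{lem:identity}), which is a relative of Bennett's acceptance ratio method \cite{Ben76} and of bridge sampling \cite{MW96}. An unamplified binary search over densities appears in Willard's protocol for shared channels \cite{Wil86}. Nakano and Olariu \cite{NO02} followed such a search by a random walk, and Brandes et al.\ \cite{BKKPW16} used a walk to estimate the size of a network. Our search follows the same plan.

Inputs with a hidden random support underlie the doubly logarithmic lower bounds of \cite{ACK15,AFL25}. The argument in \cite{AFL25} compares the oracle with an idealized one that reveals a single bit per query, and rules out $L-2\log_2L$ queries. We reuse its input distribution and this idealization. We add a heavy element, and a finer comparison that loses only an additive constant. None of our proofs relies on a statement from \cite{AFL25}.

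\section{Overview}

\subsection{Technical overview}

\subsubsection*{The core result}
Let $A$ contain each element independently with probability $\alpha$, and consider two coins. The first samples from $A\cup\{x\}$ and checks whether the result is in $A$. The second draws $y\sim\mu$, samples from $A\cup\{x,y\}$, and checks whether the result is $x$. The success probability of the second is \emph{exactly} $\mu(x)/\alpha$ times that of the first, whatever $\mu$ is. So it suffices to estimate two probabilities, and $\alpha$ affects only the cost of doing so.

Let $W_x=\sum_y\min\{\mu(x),\mu(y)\}$, which is at least $c$ for an eligible $x$. When $\alpha$ is close to $\mu(x)/W_x$, the two probabilities are $\Omega(1)$ and $\Omega(W_x)$, and estimating them costs $O(\Lambda/W_x)$. One flip of the first coin tells on which side of this value $\alpha$ lies, with an error probability inversely proportional to the factor by which $\alpha$ is off. A binary search with no repetitions therefore lands nearby, and a short walk boosts the confidence.

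\subsubsection*{A sampled element}
The average of $1/W_x$ over $x\sim\mu$ can be as large as $\Omega(\log N)$. To avoid this, we draw a second element $y$, find a suitable density $1/k$ for it, and partition the domain at random into $k$ parts. The induced distribution on the parts typically has a large overlap with the uniform one, which makes the mass of a sampled part cheap to estimate on average. Moreover, with constant probability $x$ dominates its part, and then we can finish. Otherwise we recurse inside the part. The partition is chosen without looking at $x$, so in the recursion $x$ is again a sample from the current distribution.

\subsubsection*{The lower bounds}
The hard input is uniform on a random set of unknown density, apart from one element $h$ that holds all but $\Theta(c)$ of the mass. Queries that avoid $h$ say nothing about the mass of $h$, and $\Omega(\Lambda/c)$ queries that contain $h$ are needed to measure it. Queries that contain $h$ say almost nothing about the density, and $L-O(1)$ queries that avoid $h$ are needed to find it. The two counts add up.

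\subsection{Organization of the paper}
Section \ref{sec:prelim} sets the notation. Section \ref{sec:alg} states the interfaces of the two estimators and combines them. The first estimator is built in Sections \ref{sec:coins}--\ref{sec:direct} and the second in Section \ref{sec:chain}. Section \ref{sec:apps} gives applications to oracle simulation, and Section \ref{sec:lower} proves the lower bounds.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distribution access oracles and tasks}

The input is a distribution $\mu$ over a set $\Omega$ of at most $N$ elements, where $N\ge2$. We assume that $0<\eps\le\frac1{10}$, $0<\delta\le\frac13$ and $0<c\le1$. In particular, $\Lambda>100$. All hidden constants are absolute.

\begin{definition}[Conditional sampling oracle]
Given $B\subseteq\Omega$ with $\mu(B)>0$, the oracle returns an independent sample from the conditional distribution $\mu|_B$. We call this a \emph{query}, or a \emph{sample}.
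\end{definition}

Our algorithms never query a set of mass zero. In the lower bounds, the oracle answers such a query with a special symbol $\bot$. An algorithm that receives $\bot$ can simulate the other usual convention, a uniform element of $B$, by itself.

Let $\CDF_\mu(x)=\Pr_{y\sim\mu}[\mu(y)\le\mu(x)]$.

\begin{definition}[The $(\eps,c,\delta)$-estimation task]
Given $x\in\Omega$, with probability at least $1-\delta$ the output must be:
\begin{itemize}
\item a number in $(1\pm\eps)\mu(x)$, if $\CDF_\mu(x)\ge c$;
\item such a number or the symbol \low, if $0<\CDF_\mu(x)<c$;
\item the symbol \low, if $\mu(x)=0$.
\end{itemize}
\end{definition}

For $\delta=1/3$ this is the $(\eps,c)$-estimation task of \cite{AFL25}.

\subsection{Paper-specific notations}

\begin{definition}[Capped mass and soft rank]
For $t>0$ let $W_\mu(t)=\sum_y\min\{\mu(y),t\}$. For $x$ with $\mu(x)>0$, the \emph{capped mass} of $x$ is $W_x=W_\mu(\mu(x))$ and its \emph{soft rank} is $\Phi_x=W_x/\mu(x)$. We write $\lambda_x=\log_2\Phi_x$.
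\end{definition}

\begin{observation}\label{obs:W}
The following hold.
\begin{enumerate}
\item[(a)] $W_\mu(t)$ is non-decreasing and $W_\mu(t)/t$ is non-increasing.
\item[(b)] $\CDF_\mu(x)\le W_x\le1$ and $1\le\Phi_x\le N$. The $i$th heaviest element of the support has soft rank at least $i$.
\item[(c)] For $x\sim\mu$ we have $\E[\ln(1/W_x)]\le1$, and $\E[\min\{1/W_x,t\}]\le1+\ln t$ for every $t\ge1$.
\end{enumerate}
\end{observation}
\begin{proof}
Parts (a) and (b) follow from the definition, noting that $\Phi_x=\sum_y\min\{1,\mu(y)/\mu(x)\}$. The elements with $\CDF_\mu\le u$ have total mass at most $u$, as seen by considering the heaviest of them. Hence $\Pr[W_x\le u]\le u$, and integrating this tail bound gives (c).
\end{proof}

\begin{definition}[Filter set, as in \cite{FJOPS15,AFL25}]
For $0<\alpha\le1$, the random set $A_\alpha$ contains every element of $\Omega$, including $x$, independently with probability $\alpha$.
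\end{definition}

Finally, let $\ell=\lceil\log_2(\lceil\log_2N\rceil+1)\rceil$. Then $2^\ell>\log_2N$ and $\ell\le L+3$.

\subsection{Technical lemmas}

We estimate probabilities by inverse sampling (see \cite{DKLR00}, and \cite{KMP25} for its use in this model).

\begin{lemma}[Inverse sampling]\label{lem:inverse}
Let $\tau$ be the number of flips of a coin with success probability $p>0$ until its $M$th success. Then $\E[\tau]=M/p$, and $\Pr[\,|\ln(p\tau/M)|\ge\eta\,]\le2e^{-\eta^2M/3}$ for $0<\eta\le1$.
\end{lemma}
\begin{proof}
The variable $\tau$ is a sum of $M$ independent copies of a geometric variable $G$ with mean $1/p$. If $X$ is $p$ times a sum of $G$ independent standard exponential variables, then $X$ is standard exponential and $\E[X\mid G]=pG$. By Jensen's inequality, $\E[e^{\theta pG}]\le1/(1-\theta)$ for all $\theta<1$. For $s=\pm\eta$, Markov's inequality with $\theta=1-e^{-s}$ bounds the corresponding tail by $e^{-M(e^s-1-s)}\le e^{-Ms^2/3}$.
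\end{proof}

\begin{lemma}[Efron--Stein inequality, see {\cite[Chapter 3]{BLM13}}]\label{lem:ES}
Let $Z$ be a function of independent random variables. If changing the $i$th variable changes $Z$ by at most $v_i$, then $\Var[Z]\le\frac12\sum_iv_i^2$.
\end{lemma}

\section{Our algorithm}\label{sec:alg}

\begin{theorem}\label{th:main}
Algorithm \ref{alg:main} solves the $(\eps,c,\delta)$-estimation task. For every $\mu$:
\begin{enumerate}
\item[(a)] For every $x\in\Omega$, every execution draws at most $L+O(\Lambda/c)$ samples.
\item[(b)] For $x\sim\mu$, the expected number of samples is at most $L+O(\Lambda\log(2+L/\Lambda))$, which is $O(L+\Lambda)$, regardless of $c$.
\end{enumerate}
\end{theorem}

The algorithm combines two procedures, neither of which receives $c$. The first is analyzed in Section \ref{sec:direct} and the second in Section \ref{sec:chain}.

\begin{lemma}[\Direct]\label{lem:direct}
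There is a constant $C_0\ge1$ for which the following holds. If $\mu(x)>0$, then Algorithm \ref{alg:direct} halts with probability $1$, after $\ell+D$ samples, with an output $\hat p$ such that:
\begin{enumerate}
\item[(a)] $|\ln(\hat p/\mu(x))|\le\eps/2$ with probability at least $1-\delta/4$.
\item[(b)] $\E[D]\le C_0\Lambda/W_x$.
\item[(c)] With probability at least $1-\delta$, both $|\ln(\hat p/\mu(x))|\le\eps/2$ and $D\le C_0\Lambda/W_x$.
\end{enumerate}
If $\mu(x)=0$ then it never halts. In both cases it queries only sets of positive mass.
\end{lemma}

Note that $|\ln(\hat p/\mu(x))|\le\eps/2$ implies $\hat p\in(1\pm\eps)\mu(x)$.

\begin{lemma}[\Chain]\label{lem:chain}
If $\mu(x)>0$, then Algorithm \ref{alg:chain} halts with probability $1$, and its output is in $(1\pm\eps)\mu(x)$ with probability at least $1-\delta$. If $\mu(x)=0$ then it never halts. It queries only sets of positive mass.

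Write its number of samples as $3\ell R+D'$, where $R$ is its number of rounds. For $x\sim\mu$ we have $\Pr[R\ge i]\le(7/8)^{i-1}$ and $\E[D']=O(\Lambda)$. In particular, the expected number of samples is $O(L+\Lambda)$.
\end{lemma}

\begin{algo}[$\textsf{Estimate-mass}(\mu,\eps,c,\delta;x)$]\label{alg:main}\leavevmode
\begin{enumerate}
\item Let $u=2+\ell/\Lambda$, $s=\lceil\Lambda u^2\rceil$ and $D^*=\lceil2C_0\Lambda/c\rceil$.
\item Process I is $\Direct(\mu,\eps,\delta/2;x)$, except that it answers \low\ if it needs more than $\ell+D^*$ samples. Process II is $\Chain(\mu,\eps,\delta/2;x)$.
\item Run Process I alone for $\ell+s$ samples. Afterwards alternate between the processes, one sample at a time, starting with Process I.
\item Return the first answer given by either process.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem \ref{th:main}]
Halving $\delta$ at most doubles $\Lambda$. If $\CDF_\mu(x)\ge c$ then $W_x\ge c$, so by Lemma \ref{lem:direct}(c) Process I gives an accurate number with probability at least $1-\delta/2$. For any other $x$ in the support, it gives an inaccurate number with probability at most $\delta/8$. If $\mu(x)=0$ it answers \low. Process II gives a wrong answer with probability at most $\delta/2$. A union bound proves correctness.

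No execution draws more than $\ell+2D^*$ samples, which proves (a).

For (b), define $D$, $R$ and $D'$ by running both procedures to completion. The number of samples is at most
\[ \ell+\min\{D,s\}+\ind[D>s]\cdot(6\ell R+2D'+1). \]
By Lemma \ref{lem:direct}(b), Jensen's inequality and Observation \ref{obs:W}(c),
\[ \E[\min\{D,s\}]\le2C_0\Lambda\cdot\E[\min\{1/W_x,\,s/\Lambda\}]=O(\Lambda\ln u). \]
Markov's inequality then gives $\Pr[D>s]=O(\ln u/u^2)$. Since $\E[R^2]=O(1)$ and $\ell\le\Lambda u$, the Cauchy--Schwarz inequality yields $\E[\ell R\cdot\ind[D>s]]=O(\Lambda\sqrt{\ln u})$. Together with $\E[D']=O(\Lambda)$, the total is $\ell+O(\Lambda\ln u)$, as claimed.
\end{proof}

\section{The two coins}\label{sec:coins}

Fix $x$ with $\mu(x)>0$, and let $0<\alpha\le1$. Every flip of the following coins uses fresh randomness.

\begin{definition}[Filter coin]
Draw $A=A_\alpha$ and then $z\sim\mu|_{A\cup\{x\}}$. The flip succeeds if $z\in A$. Its success probability is denoted by $b_x(\alpha)$.
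\end{definition}

\begin{definition}[Element coin]
Draw $A=A_\alpha$ and $y\sim\mu$ independently, and then $z\sim\mu|_{A\cup\{x,y\}}$. The flip succeeds if $z=x$. Its success probability is denoted by $a_x(\alpha)$.
\end{definition}

The filter coin costs one sample and the element coin costs two.

\begin{lemma}[Exchange identity]\label{lem:identity}
$\mu(x)=\alpha\cdot a_x(\alpha)/b_x(\alpha)$.
\end{lemma}
\begin{proof}
Let $g(y)=\E[1/\mu(A\cup\{x,y\})]$. By definition, $a_x(\alpha)=\mu(x)\sum_y\mu(y)g(y)$. The law of $A$ conditioned on $y\in A$ is the law of $A\cup\{y\}$. Hence
\[ b_x(\alpha)=\sum_y\Pr[y\in A]\cdot\E\left[\frac{\mu(y)}{\mu(A\cup\{x\})}\;\middle|\;y\in A\right]=\alpha\sum_y\mu(y)g(y).\qedhere \]
\end{proof}

\begin{lemma}[Response of the filter coin]\label{lem:response}
Let $m=\alpha\Phi_x$. Then $\frac m{2+m}\le b_x(\alpha)\le m$ and $1-b_x(\alpha)\le\frac1m$.
\end{lemma}
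\begin{proof}
Let $v_y=\min\{1,\mu(y)/\mu(x)\}$, so that $\sum_yv_y=\Phi_x$. Given $y\in A$, the sample equals $y$ with probability at most $v_y$. Therefore $b_x(\alpha)\le m$.

The flip fails exactly when $x\notin A$ and $z=x$. Let $Z=\sum_{y\in A\setminus\{x\}}v_y$. We use the standard integral formula for a negative moment \cite{CS72}, and then the inequality $(1-t)^v\le1-vt$ for $v,t\in[0,1]$:
\begin{align*}
1-b_x(\alpha)&\le(1-\alpha)\E\left[\frac1{1+Z}\right]=(1-\alpha)\int_0^1\E\left[(1-t)^Z\right]dt\\
&\le\int_0^1(1-\alpha t)\prod_{y\ne x}(1-\alpha v_yt)\,dt\le\int_0^1e^{-mt}\,dt.
\end{align*}
The last integral is at most $1/m$. It is also at most $\int_0^1(1+mt/2)^{-2}dt=\frac2{2+m}$.
\end{proof}

\section{Finding $\alpha$}\label{sec:search}

Fix $x$ with $\mu(x)>0$ and write $\lambda=\lambda_x$, so that $0\le\lambda<2^\ell$. A \emph{probe} at an integer position $j\ge0$ is a flip of the filter coin with $\alpha=2^{-j}$. Its outcome is ``up'' if the flip succeeds and ``down'' otherwise. Position $0$ always says ``up''.

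An outcome is \emph{misleading} if it is ``up'' at a position $j>\lambda$, or ``down'' at a position $j\le\lambda$. By Lemma \ref{lem:response},
\begin{equation}\label{eq:mislead}
\Pr[\text{a probe at $j$ is misleading}]\le2^{-|j-\lambda|}.
\end{equation}

\subsection{The unamplified binary search}

\begin{algo}[$\Search(\mu;x)$]\label{alg:search}\leavevmode
\begin{enumerate}
\item Set $(\mathit{lo},\mathit{hi})\gets(0,2^\ell)$.
\item Repeat $\ell$ times: probe $j=(\mathit{lo}+\mathit{hi})/2$ once. Set $\mathit{lo}\gets j$ on ``up'' and $\mathit{hi}\gets j$ on ``down''.
\item Return $j_0=\mathit{lo}$.
\end{enumerate}
\end{algo}

\begin{lemma}[\Search]\label{lem:search}
Algorithm \ref{alg:search} draws exactly $\ell$ samples. For every $d\ge0$ we have $\Pr[|j_0-\lambda|\ge d]\le8\cdot2^{-d}$, and consequently $\E|j_0-\lambda|\le5$.
\end{lemma}
\begin{proof}
No position is probed twice, so we may draw one outcome per position in advance. The search ends with $\mathit{hi}=j_0+1$. If it returns $j>\lambda$, then $j\ne0$, so position $j$ said ``up''. If it returns $j\le\lambda-1$, then $j+1\ne2^\ell$, so position $j+1$ said ``down''. Both outcomes are misleading, so \eqref{eq:mislead} gives $\Pr[j_0=j]\le2^{1-|j-\lambda|}$. For the remaining position this bound is trivial. Summing over both sides of $\lambda$ gives the tail bound, and integrating it gives $\E|j_0-\lambda|\le3+1/\ln2$.
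\end{proof}

\subsection{The refining walk}

\begin{algo}[$\Walk(\mu,T;x,j_0)$]\label{alg:walk}
Start at $j=j_0$ and repeat the following.
\begin{enumerate}
\item Probe $j$. If this is the $T$th probe of $j$ in the walk, return $J=j$.
\item Move to $j+1$ on ``up'' and to $j-1$ on ``down''.
\end{enumerate}
\end{algo}

\begin{lemma}[\Walk]\label{lem:walk}
Let $T\ge9$, and let $j_0$ be the output of \Search. The walk makes at most $10T+6$ probes in expectation, and $\E[2^{|J-\lambda|}]\le18$. With probability at least $1-41\cdot2^{-T}$, it makes at most $17T+1$ probes and $|J-\lambda|<4$.
\end{lemma}
\begin{proof}
For every position $j$, draw in advance a list of $T$ independent outcomes, which the walk reads in order. Let $Y_j$ count the misleading outcomes in this list, and let $Y=\sum_jY_j$. By \eqref{eq:mislead}, $\E[Y]\le T\sum_j2^{-|j-\lambda|}\le3T$. As $Y$ is a sum of independent indicators, $\E[2^Y]\le e^{3T}$. Hence $\Pr[Y\ge6T]\le e^{3T}2^{-6T}\le2^{-T}$.

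\emph{The length.} Call a move exceptional if it is misleading, or if it starts at one of the at most two positions with $|j-\lambda|<1$. There are at most $Y+2T$ exceptional moves, and each increases the distance from $\lambda$ by at most $1$. Every other move decreases the distance by exactly $1$. So the number of probes is at most $|j_0-\lambda|+2Y+4T+1$. By Lemma \ref{lem:search}, this is at most $10T+6$ in expectation, and at most $17T+1$ except with probability $9\cdot2^{-T}$.

\emph{The output.} Suppose that the walk returns $j>\lambda+1$. Then it left $j$ and came back $T-1$ times. Each such excursion either starts with ``up'' at $j$ or ends with ``up'' at $j-1$. Thus $Y_j+Y_{j-1}\ge T-1$. Symmetrically, returning $j<\lambda-1$ implies $Y_j+Y_{j+1}\ge T-1$. Let $d=|j-\lambda|>1$. A union bound over the subsets of the $2T$ relevant outcomes gives
\[ \Pr[J=j]\le4^T\,2^{-(d-1)(T-1)}=4\cdot2^{-(d-3)(T-1)}. \]
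For every integer $i$, at most two positions have $d\in[i,i+1)$. Summing over $i\ge4$ gives $\Pr[|J-\lambda|\ge4]\le32\cdot2^{-T}$, and also
\[ \E[2^{|J-\lambda|}]\le16+\sum_{i\ge4}2^{i+1}\cdot8\cdot2^{-8(i-3)}\le18.\qedhere \]
\end{proof}

\section{Estimating $\mu(x)$ using $\alpha$}\label{sec:direct}

\begin{algo}[$\Direct(\mu,\eps,\delta;x)$]\label{alg:direct}\leavevmode
\begin{enumerate}
\item Repeatedly draw $y\sim\mu$ and $z\sim\mu|_{\{x,y\}}$, until $z=x$.
\item Let $T=\lceil\log_2(164/\delta)\rceil$. Let $j_0\gets\Search(\mu;x)$, $J\gets\Walk(\mu,T;x,j_0)$ and $\alpha\gets2^{-J}$.
\item Let $M=\lceil48\ln(16/\delta)/\eps^2\rceil$. Flip the element coin until it has succeeded $M$ times, and do the same with the filter coin. Let $\tau_a$ and $\tau_b$ be the respective numbers of flips.
\item Return $\hat p=\alpha\,\tau_b/\tau_a$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma \ref{lem:direct}]
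Every set queried in Step 1 contains a sampled element or is $\Omega$ itself, and so has positive mass. If $\mu(x)=0$ then this step never ends. Otherwise, every later query contains $x$.

Assume now that $\mu(x)>0$. An iteration of Step 1 succeeds with probability at least
\[ \sum_y\frac{\mu(x)\mu(y)}{\mu(x)+\mu(y)}\ge\frac{W_x}2. \]
So the step costs $O(1/W_x)$ in expectation, and $O(\ln(1/\delta)/W_x)$ except with probability $\delta/4$.

In Step 2 we have $T\ge9$ and $41\cdot2^{-T}\le\delta/4$. By Lemma \ref{lem:walk}, this step costs $\ell+O(\ln(1/\delta))$ in expectation. Except with probability $\delta/4$, it also meets such a bound and has $|J-\lambda_x|<4$.

For Step 3, condition on any value of $J$, and write $a=a_x(\alpha)$ and $b=b_x(\alpha)$. Apply Lemma \ref{lem:inverse} with $\eta=\eps/4$ to both coins. Except with probability $\delta/4$, both $a\tau_a/M$ and $b\tau_b/M$ lie in $[e^{-\eps/4},e^{\eps/4}]$. By Lemma \ref{lem:identity}, $\hat p/\mu(x)=b\tau_b/(a\tau_a)$, which proves (a).

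Step 3 draws $2\tau_a+\tau_b$ samples. Given $J$, this is $M(2/a+1/b)$ in expectation, and at most twice that on the event above. Let $m=\alpha\Phi_x=2^{\lambda_x-J}$. Lemmas \ref{lem:identity} and \ref{lem:response} give $1/b\le1+2/m$ and $1/a=m/(W_xb)\le(m+2)/W_x$. Therefore
\[ \frac2a+\frac1b\le\frac{2m+5+2/m}{W_x}\le\frac{9\cdot2^{|J-\lambda_x|}}{W_x}. \]
Since $M=O(\Lambda)$ and $\E[2^{|J-\lambda_x|}]\le18$, part (b) follows. Part (c) follows by a union bound over the three bad events.
\end{proof}

\section{Estimating the mass of a sampled element}\label{sec:chain}

For a distribution $\nu$, let
\[ \Gamma(\nu)=\E_{y\sim\nu}\left[\frac1{W_y}\right]=\sum_{y:\,\nu(y)>0}\frac1{\Phi_y}, \]
where $W_y$ and $\Phi_y$ are taken with respect to $\nu$. On a sample from $\nu$, \Direct\ costs at most $\ell+C_0\Lambda\Gamma(\nu)$ in expectation. This alone does not give Lemma \ref{lem:chain}. For example, if $\nu(i)$ is proportional to $i^{-2}$, then $\Phi_i\le2i$ and $\Gamma(\nu)=\Omega(\log N)$.

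For a partition $\mathcal P$ of the domain of $\nu$, let $\nu_{\mathcal P}$ be the induced distribution on its non-empty parts. A query to $\nu_{\mathcal P}$ is simulated by one query to $\nu$, on the union of the chosen parts. A \emph{random $k$-partition} assigns each element one of $k$ colors, uniformly and independently. We show that a suitable random partition has a small $\Gamma$.

\subsection{The cost of a random partition}

\begin{lemma}\label{lem:overlap}
Let $\nu$ be a distribution over at most $k$ elements, and let $\theta=W_\nu(1/k)$. Then $\Gamma(\nu)\le2+2\ln(1/\theta)$.
\end{lemma}
\begin{proof}
We use Observation \ref{obs:W}. An element with $\nu(y)\ge1/k$ has $W_y\ge\theta$. These elements contribute at most $\E[\min\{1/W_y,1/\theta\}]\le1+\ln(1/\theta)$. Any other element of the support has $\Phi_y\ge k\theta$, and also $\Phi_y\ge i$ if it is the $i$th heaviest. These elements contribute at most
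\[ \sum_{i=1}^k\frac1{\max\{i,k\theta\}}\le\int_0^k\frac{dt}{\max\{t,k\theta\}}=1+\ln(1/\theta).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:partition}
For every distribution $\nu$ and every integer $k\ge1$, a random $k$-partition $\mathcal P$ satisfies $\E[\Gamma(\nu_{\mathcal P})]\le2+2\ln(12/W_\nu(1/k))$.
\end{lemma}
\begin{proof}
Let $w=W_\nu(1/k)\le1$, $s=kw$ and $v_y=\min\{k\nu(y),1\}$, so that $\sum_yv_y=s$. Summing over all $k$ color classes $P$, let
\[ Z=k\,W_{\nu_{\mathcal P}}(1/k)=\sum_P\min\{k\nu(P),1\}=\sum_P\min\Big\{\sum_{y\in P}v_y,\,1\Big\}. \]
The middle expression shows that $Z\ge1$ always. The term of a class $P$ is at least $1-\prod_{y\in P}(1-v_y)$, so
\[ \E[Z]\ge k\Big(1-\prod_y(1-v_y/k)\Big)\ge k(1-e^{-w})\ge s/2. \]
Recoloring $y$ lowers one term and raises another, each by at most $v_y$. It therefore changes $Z$ by at most $v_y$, and Lemma \ref{lem:ES} gives $\Var[Z]\le s/2$. By Chebyshev's inequality, $\Pr[Z<s/4]\le8/s$. Hence $\E[1/Z]\le4/s+8/s$, that is, $\E[1/W_{\nu_{\mathcal P}}(1/k)]\le12/w$. Now apply Lemma \ref{lem:overlap} and Jensen's inequality.
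\end{proof}

The next lemma chooses $k$ so that the partition is both cheap and fine enough to make progress.

\begin{lemma}[One round]\label{lem:round}
Draw $y\sim\nu$, let $j\gets\Search(\nu;y)$, and let $\mathcal P$ be a random $k$-partition for $k=2^{j+5}$. Independently draw $x\sim\nu$, let $P$ be its part, and draw $z\sim\nu|_P$. Then $\E[\Gamma(\nu_{\mathcal P})]\le23$ and $\Pr[z=x]\ge1/8$.
\end{lemma}
\begin{proof}
Let $d=|j-\lambda_y|$. Since $1/\Phi_y=\nu(y)/W_y\ge\nu(y)$, we have $1/k\ge2^{-5-d}\nu(y)$. Observation \ref{obs:W}(a) then gives $W_\nu(1/k)\ge2^{-5-d}W_y$. By Lemma \ref{lem:search} and Observation \ref{obs:W}(c),
\[ \E[\ln(1/W_\nu(1/k))]\le10\ln2+1<8. \]
Lemma \ref{lem:partition} now gives $\E[\Gamma(\nu_{\mathcal P})]\le2+2(\ln12+8)<23$.

By symmetry, $\nu(x)\ge\nu(y)$ with probability at least $1/2$, and in this case $\Phi_x\le\Phi_y$. Given $x$ and $y$, with probability at least $1/2$ we have $d<4$, and so $k\ge2\Phi_y$. Given $x$ and $k$, the part $P$ has the law of $A_{1/k}\cup\{x\}$. A failure of the filter coin implies that the sample is $x$, so $z=x$ with probability at least $1-b_x(1/k)\ge1-\Phi_x/k$. This is at least $1/2$ when both earlier events occur.
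\end{proof}

\subsection{Proof of Lemma \ref{lem:chain}}

\begin{algo}[$\Chain(\mu,\eps,\delta;x)$]\label{alg:chain}
Let $S_1=\Omega$. For $i=1,2,\ldots$, execute the following round, with $\nu=\mu|_{S_i}$, $\eps_i=\eps/(4i^2)$ and $\delta_i=\delta/i^2$.
\begin{enumerate}
\item Draw $y\sim\nu$ and let $j\gets\Search(\nu;y)$. Draw a random $2^{j+5}$-partition $\mathcal P$ of $S_i$, and let $P_i$ be the part that contains $x$.
\item Let $\hat p_i\gets\Direct(\nu_{\mathcal P},\eps_i,\delta_i;P_i)$.
\item Draw $z\sim\mu|_{P_i}$. Let $\mathcal P'$ split $P_i$ into $\{z\}$ and $P_i\setminus\{z\}$, and let $S_{i+1}$ be the part that contains $x$.
\item Let $\hat q_i\gets\Direct((\mu|_{P_i})_{\mathcal P'},\eps_i,\delta_i;S_{i+1})$.
\item If $z=x$, return $\prod_{t\le i}\hat p_t\hat q_t$.
\end{enumerate}
\end{algo}

\begin{proof}[Proof of Lemma \ref{lem:chain}]
A call to \Direct\ halts only if the part that it measures has positive mass. Hence no set of mass zero is ever queried. If $\mu(x)=0$ then $z=x$ never occurs, and the algorithm never halts.

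\emph{Correctness.} Let $\mu(x)>0$. Every call halts with probability $1$, and every round but the last removes at least the element $z$. So the number of rounds $R$ is at most $N$. Since $S_{R+1}=\{x\}$,
\[ \mu(x)=\prod_{i=1}^R\frac{\mu(P_i)}{\mu(S_i)}\cdot\frac{\mu(S_{i+1})}{\mu(P_i)}. \]
The numbers $\hat p_i$ and $\hat q_i$ estimate these factors. By Lemma \ref{lem:direct}(a), the probability that any call fails is at most $\sum_i\delta_i/2<\delta$. If none fails, then the logarithm of the output is off by at most $\sum_i\eps_i<\eps/2$.

\emph{The law of $x$.} Now let $x\sim\mu$. We claim that, conditioned on round $i$ being executed with $S_i=S$, the law of $x$ is $\mu|_S$. It suffices to show that the probability of this event is the same for all inputs $x\in S$ of positive mass.

Imagine that a round draws a sample $z_P$ for every part $P$ of positive mass, and then uses only the one for $P_i$. The resulting family of disjoint sets $P\setminus\{z_P\}$ is generated from $S_i$ with no reference to $x$. The next round is executed on the member of this family that contains $x$, if there is one. Thus the probability of passing from a set $S'$ to a set $S\subseteq S'$ is the same for all $x\in S$ of positive mass. The claim follows by induction on $i$.

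\emph{The cost.} By the claim, Lemma \ref{lem:round} applies to every round, conditioned on $S_i$. Each round is therefore the last with probability at least $1/8$, and $\Pr[R\ge i]\le(7/8)^{i-1}$.

A round runs \Search\ three times, which accounts for $3\ell$ samples. Let $\Lambda_i=\ln(1/\delta_i)/\eps_i^2=O(i^5\Lambda)$. Given $S_i$ and $\mathcal P$, the part $P_i$ is a sample from $\nu_{\mathcal P}$. By Lemmas \ref{lem:direct}(b) and \ref{lem:round}, the rest of Step 2 costs at most $23C_0\Lambda_i$ in expectation. Similarly, given $P_i$ and $z$, the part $S_{i+1}$ is a sample from $(\mu|_{P_i})_{\mathcal P'}$. This distribution has at most two elements, so its $\Gamma$ is at most $2$, and the rest of Step 4 costs at most $2C_0\Lambda_i$ in expectation. Adding the two samples $y$ and $z$,
\[ \E[D']\le\sum_{i\ge1}(7/8)^{i-1}(2+25C_0\Lambda_i)=O(\Lambda).\qedhere \]
\end{proof}

\section{Applications}\label{sec:apps}

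The applications in \cite{AFL25} work by simulating stronger oracles. The \emph{$\eps$-explicit sampling oracle} returns $x\sim\mu$ together with a value in $(1\pm\eps)\mu(x)$. The \emph{$(c,\eps)$-peek oracle} receives $x$ and returns such a value, but may return $0$ if $\CDF_\mu(x)<c$. Both must repeat their value when an element recurs.

\begin{corollary}\label{cor:oracles}
With probability at least $1-\delta$, we can correctly answer all of:
\begin{enumerate}
\item[(a)] $q$ calls to the $\eps$-explicit sampling oracle, using $O\big(qL+q\log(q/\delta)/\eps^2\big)$ conditional samples in expectation;
\item[(b)] $q$ adaptive calls to the $(c,\eps)$-peek oracle, using at most $qL+O\big(q\log(q/\delta)/(\eps^2c)\big)$ conditional samples.
\end{enumerate}
\end{corollary}
\begin{proof}
Use Lemma \ref{lem:chain} for (a) and Theorem \ref{th:main} for (b), with failure probability $\delta/q$, and report \low\ as $0$. Store the answers and reuse them for recurring elements, which can only lower the cost.
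\end{proof}

For constant $\delta$, the bound corresponding to (a) in \cite[Appendix D]{AFL25} is $O\big(qL\log q+q\eps^{-4}\,\mathrm{poly}(\log q,\log\eps^{-1})\big)$.

\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{th:lower}
Let $c\le\frac1{16}$, and let $\mathcal A$ solve the $(\eps,c,\delta)$-estimation task over a domain of size $N\ge2$.
\begin{enumerate}
\item[(a)] On some input, $\mathcal A$ draws at least $\Lambda/(3200c)$ samples in expectation.
\item[(b)] If $\mathcal A$ never draws more than $q$ samples, then $q\ge L-15+\Lambda/(6400c)$.
\item[(c)] For some $\mu$, the expected number of samples on $x\sim\mu$ is at least $\max\{(1-\delta)L-15,\;\Lambda/600\}$. In particular, it is $\Omega(L+\Lambda)$.
\end{enumerate}
\end{theorem}

Parts (a) and (c) together give $\Omega(L+\Lambda/c)$ for the expected cost on the worst input.

Write $\Omega=\{x,h\}\cup U$, where $|U|=N'=N-2$. For $K\subseteq U$ and $H>0$, let $\mu_{K,H}$ be proportional to the weight function $\wt$ that is $1$ on $K\cup\{x\}$, is $H$ on $h$, and is $0$ elsewhere. A query is an \emph{$h$-query} if it contains $h$, and is \emph{$h$-free} otherwise.

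\subsection{The cost of accuracy}

For $\sigma\ge2$, we say that $(K,H)$ is \emph{$\sigma$-balanced} if $\sigma/2\le H/(|K|+1)\le2\sigma$.

\begin{lemma}\label{lem:twopoint}
Let $(K,H)$ be $\sigma$-balanced, and let $\mu=\mu_{K,H}$ and $\mu'=\mu_{K,H'}$ for $H'=(1+5\eps)H$.
\begin{enumerate}
\item[(a)] In both distributions $\CDF(x)\ge1/(8\sigma)$, and the ranges $(1\pm\eps)\mu(x)$ and $(1\pm\eps)\mu'(x)$ are disjoint.
\item[(b)] Suppose that an algorithm outputs a number in $(1\pm\eps)\mu(x)$ with probability greater than $0.6$ under $\mu$, and with probability at most $\delta$ under $\mu'$. Then under $\mu$ it makes at least $\sigma\Lambda/400$ $h$-queries in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $H'\le1.5H$, in both distributions $\CDF(x)\ge1/(3\sigma+1)$. Since $H\ge|K|+1$, we have $\mu(x)/\mu'(x)\ge1+2.5\eps>\frac{1+\eps}{1-\eps}$. This proves (a).

The answer to an $h$-free query has the same law under $\mu$ and $\mu'$. For an $h$-query $B$, let $v=\wt(B\setminus\{h\})\le|K|+1$. The two laws differ only in the probability of not returning $h$, which is $p=v/(H+v)$ or $p'=v/(H'+v)$. They coincide if $v=0$. Otherwise their Kullback--Leibler divergence is at most
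\[ \frac{(p-p')^2}{p'(1-p')}=\frac{25\eps^2vH^2}{(H+v)^2H'}\le\frac{25\eps^2v}H\le\frac{50\eps^2}\sigma. \]
By aborting after sufficiently many queries, we may assume that their number is bounded. Let $m$ be the expected number of $h$-queries under $\mu$. The chain rule and the data processing inequality give
\[ \frac{50\eps^2m}\sigma\ge0.6\ln\frac{0.6}\delta+0.4\ln\frac{0.4}{1-\delta}\ge\frac18\ln\frac1\delta. \]
For the last step, the difference between the two sides is decreasing on $(0,\frac13]$ and is positive at $\delta=\frac13$.
\end{proof}

\subsection{The cost of finding the scale}

Fix $\sigma\ge2$, assume that $N'\ge4$, and let $n=\lfloor\frac12\log_2N'\rfloor$. The \emph{random input} is drawn as follows. Choose $k\in\{1,\ldots,n\}$ uniformly and let $\rho=2^{-k}$. Put each element of $U$ in $K$ independently with probability $\rho$. Let $H=\sigma\rho N'$, and use $\mu_{K,H}$. Note that $\rho\le\frac12$ and $H\ge\rho N'\ge\sqrt{N'}$.

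\begin{lemma}\label{lem:scale}
An algorithm that always makes at most $q$ queries, at most $r$ of which are $h$-free, outputs $k$ with probability at most $29\cdot2^r/n+3q^2/\sqrt{N'}$ on the random input.
\end{lemma}
\begin{proof}
By averaging, we may assume that the algorithm is deterministic. Denote its queries by $B_i$ and the answers by $z_i$. Before the $i$th query, let $Y_i$ consist of $x$ and all earlier answers that belong to $U$. Let $O_i$ be the union of the earlier queries that were answered by $\bot$. The \emph{fresh} part of the query is $F_i=(B_i\cap U)\setminus(Y_i\cup O_i)$. Put $s_i=|F_i|$ and $t_i=|B_i\cap Y_i|$. For an $h$-free query, also put
\[ u_i=\frac{\rho s_i}{\max\{t_i,1\}},\qquad d_i=\min\{u_i,1/u_i\},\qquad\kappa_i=\frac1{\max\{\rho s_i,t_i,1\}}, \]
with $d_i=0$ if $u_i=0$. Such a query is \emph{large} if $u_i>1$, and \emph{small} otherwise. Let $\Delta_j$ be the sum of $\sqrt{d_i}$ over the $h$-free queries $i\le j$, and let $\Delta$ be the same sum over the whole execution.

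\emph{The ideal oracle.} This oracle knows $k$ but does not use $K$.
\begin{itemize}
\item It answers a large query with a uniform element of $F_i$.
\item It answers a small query with a uniform element of $B_i\cap Y_i$, or with $\bot$ if $t_i=0$.
\item It answers an $h$-query with each element of $F_i$ with probability $\rho/(H+\rho s_i)$, and with $h$ otherwise. This probability equals $1/(\sigma N'+s_i)$, which does not depend on $k$.
\end{itemize}
For each $k$, let $\mathcal I_k$ and $\mathcal R_k$ be the laws of the transcript under the ideal oracle and the real one, respectively. The latter includes the randomness of $K$.

Draw in advance the answer of the ideal oracle for every history and for each of the applicable cases above. The execution then becomes a binary decision tree on $k$, which branches only on whether an $h$-free query is large. The tree has at most $2^r$ leaves and fewer than $2^r$ branching nodes. At a fixed node $u_i$ is $2^{-k}$ times a constant, so the sum of $\sqrt{d_i}$ over all $k$ is at most $2/(1-2^{-1/2})<7$. Consequently, under the ideal oracle and for a uniform $k$,
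\begin{equation}\label{eq:ideal}
\Pr[\text{the output is }k]\le2^r/n,\qquad\E[\Delta]\le7\cdot2^r/n.
\end{equation}

\emph{The likelihood ratio.} Fix $k$ and a transcript $\tau$ with $\mathcal I_k(\tau)>0$. Let $Y$ and $O$ be the final values of $Y_i$ and $O_i$. These sets are disjoint, and $O$ is the disjoint union of the sets $F_i$ of the queries answered by $\bot$. Let $n_i=|F_i\cap Y|$. The real oracle can produce $\tau$ only on the event $\mathcal E$ that $Y\setminus\{x\}\subseteq K$ and $O\cap K=\emptyset$. Hence
\[ \mathcal R_k(\tau)=\rho^{|Y|-1}(1-\rho)^{|O|}\cdot\E\Bigg[\prod_{i:\,z_i\ne\bot}\frac{\wt(z_i)}{\wt(B_i)}\;\Bigg|\;\mathcal E\Bigg]. \]
For positive random variables $V_i$, two applications of Jensen's inequality give
\[ \E\Big[\prod_i1/V_i\Big]\ge\exp\Big(-\sum_i\E[\ln V_i]\Big)\ge\prod_i1/\E[V_i]. \]
We apply this to the weights $\wt(B_i)$, for which $\E[\wt(B_i)\mid\mathcal E]\le H\cdot\ind[h\in B_i]+t_i+n_i+\rho s_i$. Assign a factor of $\rho$ to each query with a fresh answer, and a factor of $(1-\rho)^{s_i}$ to each query answered by $\bot$. Then $\mathcal I_k(\tau)/\mathcal R_k(\tau)$ is at most the product of one factor per query:
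\begin{align*}
\text{large:}&\quad1+\frac{t_i+n_i}{\rho s_i}\le e^{d_i+\kappa_in_i},&
\text{small, $t_i\ge1$:}&\quad1+\frac{\rho s_i+n_i}{t_i}\le e^{d_i+\kappa_in_i},\\
\text{$h$-query:}&\quad1+\frac{t_i+n_i}{H+\rho s_i}\le e^{(q+1)/H},&
\text{small, $t_i=0$:}&\quad(1-\rho)^{-s_i}\le e^{2d_i}.
\end{align*}
Using $d_i\le\sqrt{d_i}$, we obtain
\[ \ln\frac{\mathcal I_k(\tau)}{\mathcal R_k(\tau)}\le Z:=2\Delta+\frac{q(q+1)}H+\sum_{i\ h\text{-free}}\kappa_in_i. \]

\emph{The last sum.} Charge each element counted by $n_i$ to the query $j\ge i$ that first returned it. The sum becomes $\sum_jX_j$, where
\[ X_j=\sum_{i\le j,\ i\ h\text{-free}}\kappa_i\cdot\ind[z_j\in F_i\cap F_j]. \]
We bound the expectation of $X_j$ under $\mathcal I_k$, given the history before the $j$th answer.
\begin{itemize}
\item If query $j$ is small, then $X_j=0$.
\item If it is an $h$-query, the expectation is at most $\sum_i\kappa_i\rho s_i/H\le q/H$.
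\item If it is large, the $i$th term has expectation at most $\kappa_i\min\{s_i,s_j\}/s_j$. For a large query $i$ this equals $\min\{\frac1{\rho s_i},\frac1{\rho s_j}\}\le\min\{d_i,d_j\}$. For a small query $i$ it is at most $d_i/(\rho s_j)\le d_id_j$. Both bounds are at most $\sqrt{d_id_j}$, so the expectation of $X_j$ is at most $\sqrt{d_j}\,\Delta_j$.
\end{itemize}
The value $\Delta_j\le\Delta$ is determined before the $j$th answer is drawn. Therefore
\[ \E\Big[\ind[\Delta\le1]\sum_jX_j\Big]\le\sum_j\E\big[\ind[\Delta_j\le1]X_j\big]\le\E[\Delta]+\frac{q^2}H. \]

\emph{Conclusion.} With all expectations taken under $\mathcal I_k$,
\begin{align*}
\dtv(\mathcal I_k,\mathcal R_k)&=\E\left[\max\left\{0,1-\frac{\mathcal R_k(\tau)}{\mathcal I_k(\tau)}\right\}\right]\le\E[\min\{1,Z\}]\\
&\le\Pr[\Delta>1]+\E[Z\cdot\ind[\Delta\le1]]\le4\E[\Delta]+\frac{3q^2}H.
\end{align*}
Averaging over $k$ and applying \eqref{eq:ideal} proves the lemma.
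\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

\emph{Two-element inputs.} The pair $(\emptyset,\sigma)$ is $\sigma$-balanced. By Lemma \ref{lem:twopoint}, for $2\le\sigma\le1/(8c)$ the algorithm draws at least $\sigma\Lambda/400$ samples in expectation on the input $(\mu_{\emptyset,\sigma},x)$. Taking $\sigma=1/(8c)$ proves (a). Taking $\sigma=2$, for which $x$ has mass $1/3$, proves the bound $\Lambda/600$ in (c).

If $L<15$, these bounds already imply (b) and (c). From now on assume that $L\ge15$.

\emph{Estimation reveals the scale.} Let $\beta=1/(100L)$. Since $N=2^{2^L}$, we have $n\ge2^{L-2}$, and both $400/\sqrt{N'}$ and $12L^2/\sqrt{N'}$ are at most $\beta$. Call the random input \emph{typical} if $|K|+1\in(1\pm\frac1{10})\rho N'$. By Chebyshev's inequality, this fails with probability at most $400/(\rho N')\le\beta$. A typical input is $\sigma$-balanced.

On a typical input, a number in $(1\pm\eps)\mu_{K,H}(x)$ is within a factor of $\frac{11}9$ of $2^k/((\sigma+1)N')$. Likewise, a number in $(1\pm\eps)/(|K|+1)$ is within a factor of $\frac{11}9$ of $2^k/N'$. As $(\frac{11}9)^2<2$, either kind of estimate determines $k$. So fix one of the two kinds, and consider an algorithm that makes at most $2L$ queries, at most $r$ of them $h$-free. Lemma \ref{lem:scale} gives
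\begin{equation}\label{eq:scale}
\Pr[\text{the input is typical and the estimate is accurate}]\le2^{r+7-L}+\beta.
\end{equation}

\emph{Part (b).} If $q\ge2L$, then (a) gives $q\ge L+q/2\ge L+\Lambda/(6400c)$. Assume that $q<2L$, and let $\sigma=1/(8c)$ and $r=\lfloor L\rfloor-14$. By Lemma \ref{lem:twopoint}(a), $\CDF(x)\ge c$ on every typical input. So with probability at least $\frac23(1-\beta)\ge0.66$, the input is typical and $\mathcal A$ is accurate.

Apply \eqref{eq:scale} to $\mathcal A$, aborted just before its $(r+1)$st $h$-free query. The probability that the input is typical, and that $\mathcal A$ is accurate using at most $r$ such queries, is at most $2^{-7}+\beta<0.01$. Hence there is a typical input $\mu=\mu_{K,H}$ on which, with probability at least $0.65$, $\mathcal A$ is accurate and makes more than $r$ $h$-free queries. In these executions it makes fewer than $q-r$ $h$-queries.

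Now abort $\mathcal A$ just before its $(q-r+1)$st $h$-query instead. The aborted algorithm outputs a number in $(1\pm\eps)\mu(x)$ with probability at least $0.65$ under $\mu$. By Lemma \ref{lem:twopoint}(a) and the correctness of $\mathcal A$, it does so with probability at most $\delta$ under $\mu'$. Lemma \ref{lem:twopoint}(b) gives $q-r\ge\Lambda/(3200c)$, and (b) follows since $r\ge L-15$.

\emph{Part (c).} Draw the random input with $\sigma=2$, and let $\nu_K$ be the uniform distribution on $K\cup\{x\}$. A query $B$ to $\nu_K$ is simulated by the $h$-free query $B\setminus\{h\}$ to $\mu_{K,H}$. Draw $x'\sim\nu_K$ using one query, run $\mathcal A$ on $(\nu_K,x')$, and let $T$ be its number of samples. Since $\CDF_{\nu_K}(x')=1$, the output is in $(1\pm\eps)/(|K|+1)$ with probability at least $1-\delta$.

For an integer $1\le r\le L$, apply \eqref{eq:scale} to this simulation, aborted after $r$ queries in total. We obtain
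\[ \Pr[T\ge r]\ge1-\delta-2\beta-2^{r+7-L}. \]
Summing over $1\le r\le\lfloor L\rfloor-7$ gives $\E[T]\ge(1-\delta)(L-8)-2\beta L-2\ge(1-\delta)L-15$. Some fixed $K$ attains at least this expectation, which completes the proof.\qed

\end{document}
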